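# Optimal rates of Vecchia approximation for Matérn fields of fractional order

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how well the inverse covariance matrix of a Matérn field can be approximated through a sparse Cholesky factor. The field has smoothness $\nu$ and is observed at $n$ quasi-uniform sites in a $d$-dimensional cube. Exponential accuracy is known, under zero boundary conditions, when $\nu+d/2$ is an integer. We show that it fails for every other $\nu$, and we find the exact rates. With the maximin ordering and $m$ conditioning sites, where $m$ may grow as a power of $n$, the Kullback–Leibler divergence of the nearest-neighbour approximation is of order $nm^{-2-2\nu/d}$. An explicit rule that includes distant sites improves this to $nm^{-3-4\nu/d}$, which no other choice of conditioning sets can beat. The lower bound is then extended to all precision matrices with $nm$ nonzero entries. As a consequence, polylogarithmic conditioning sets are insufficient under every ordering.

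## 1. Introduction

Likelihood inference for a Gaussian random field requires the inverse and the determinant of a large covariance matrix. Vecchia [21] proposed to order the observations and to predict each from only a few of its predecessors, which makes the Cholesky factor of the inverse sparse. Many current methods for large spatial data sets are built on this proposal; see Datta, Banerjee, Finley and Gelfand [4] and Katzfuss and Guinness [13]. Its accuracy depends on the ordering and on the conditioning sets, and advice on both has been mainly empirical. For example, Guinness [7] found large gains from the maximin ordering, and Stein, Chi and Welty [19] found it useful to condition on some distant sites.

The strongest available guarantee is due to Schäfer, Katzfuss and Owhadi [16], who build on Schäfer, Sullivan and Owhadi [17]. Suppose that the covariance is the Green's function of an elliptic differential operator with zero boundary conditions. Then $O(\log^d(n/\varepsilon))$ neighbours per site give Kullback–Leibler divergence at most $\varepsilon$. Kang, Schäfer, Guinness and Katzfuss [12] developed the statistical consequences for boundary-conditioned Matérn models.

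However, this theory needs a local operator, which for a Matérn field means that $\nu+d/2$ is an integer. It excludes the usual choices $\nu=1/2,3/2,5/2$ in the plane. The fractional case was examined numerically in [17] and left without a theory. For general $\nu$, Stein [18] proved that distant observations on a lattice are asymptotically negligible. Zhang, Tang and Banerjee [22] studied parameter estimation under assumptions on the approximation error, and Szabó and Zhu [20] studied Vecchia processes as priors. To our knowledge, neither the order of the divergence nor the best conditioning sets have been determined for any fractional order.

To state the problem, let $X$ be a zero-mean Gaussian field on $\mathbb R^d$ with
$$
\operatorname{cov}(X(x),X(y))=(2\pi)^{-d}\int e^{\mathrm i\xi'(x-y)}(\kappa^2+|\xi|^2)^{-s}\,d\xi,\qquad s=\nu+d/2, \tag{1.1}
$$
where $\kappa,\nu>0$. **We assume throughout that $s$ is not an integer.** Let $\mathcal D=(0,1)^d$. We treat two models. In the *free* model, $X$ itself is observed and we put $Z_0=\emptyset$. In the *pinned* model, which corresponds to the setting of [16], $X$ is conditioned to vanish on $Z_0=\mathcal D^c$.

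The sites $x_1,\dots,x_n\in\mathcal D$ may be irregular. With $h=n^{-1/d}$, we require for a fixed $\gamma\ge1$ that
$$
\min_{i\ne j}|x_i-x_j|\ge h/\gamma,\qquad \min_i\operatorname{dist}(x_i,\mathcal D^c)\ge h/\gamma,\qquad \sup_{x\in\mathcal D}\min_i|x-x_i|\le\gamma h. \tag{1.2}
$$
Let $\Omega_n$ be the covariance matrix of the observations. The divergence of $N(0,Q^{-1})$ from $N(0,\Omega_n)$ is
$$
\mathrm{KL}(Q)=\tfrac12\{\operatorname{tr}(Q\Omega_n)-n-\log\det(Q\Omega_n)\}.
$$

Given $N_i\subset\{x_1,\dots,x_{i-1}\}$, let $\sigma_i^2(N_i)$ be the error variance of the best predictor of $X(x_i)$ from the sites in $N_i$. Write $\sigma_i^2$ when all predecessors are used. Let $T$ be the unit lower triangular matrix that maps the data to the prediction errors based on the $N_i$, and let $D=\operatorname{diag}(\sigma_i^2(N_i))$. Vecchia's approximation of $\Omega_n^{-1}$ is $Q=T'D^{-1}T$. Since $\operatorname{tr}(Q\Omega_n)=n$,
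$$
\mathrm{KL}(Q)=\frac12\sum_{i=1}^n\log\frac{\sigma_i^2(N_i)}{\sigma_i^2}. \tag{1.3}
$$

Define
$$
\alpha=1+\frac{2s}d=2+\frac{2\nu}d,\qquad \beta=1+\frac{4s}d=3+\frac{4\nu}d .
$$
Let $m$ range from a large constant up to $n^{1/2}$ in the pinned model, and up to $n^{1/(3+d+4s)}$ in the free model. We prove that, uniformly in $m$ and in the design,
$$
\mathrm{KL}\asymp nm^{-\alpha}\quad\text{for the maximin ordering and the $m$ nearest predecessors,} \tag{1.4}
$$
$$
\min\mathrm{KL}\asymp nm^{-\beta}\quad\text{over all conditioning sets of size at most $m$ in that ordering,} \tag{1.5}
$$
$$
\inf\mathrm{KL}(Q)\asymp nm^{-\beta}\quad\text{over all positive definite $Q$ with at most $nm$ nonzero entries.} \tag{1.6}
$$
One rule attains both (1.5) and (1.6), and it depends only on the locations of the sites. Thus nearest neighbours are suboptimal by a power of $m$. For the exponential covariance in the plane, the two rates are $nm^{-5/2}$ and $nm^{-4}$.

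Our approach comes from the work of Ing, Chiou and Guo [9] on long memory time series. They observed that the inverse autocovariance matrix stays bounded although the matrix itself does not. They therefore banded the modified Cholesky factor of the inverse, and controlled the bias by uniform polynomial bounds on the finite predictor coefficients.

A densely observed Matérn field is in the same situation. Once the spacing is rescaled to one, its spectral density approaches $|\xi|^{-2s}$, so the covariance matrix is unbounded while its inverse is bounded. The coefficient bounds in [9] rest on a series representation of Inoue and Kasahara [10] that is specific to equally spaced times. We replace it by an energy argument that works for scattered sites in any dimension, and we add matching lower bounds.

Section 2 analyzes a single row of the Cholesky factor. Section 3 sums over the rows to prove (1.4) and (1.5). Section 4 proves (1.6) and draws consequences for arbitrary orderings and for total variation.

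## 2. Bias analysis of sparse Cholesky factors

In this section, the site to be predicted is the origin, and lengths are measured in units of the local spacing. The field (1.1) is conditioned to vanish on a closed set $Z$, possibly empty. The sites form a finite or infinite set $P$ containing $0$. A set is called *$t$-dense in $A$* if every point of $A$ is within distance $t$ of it. We use two conditions.

- **(C1)** Distinct points of $P$ are at least $1$ apart, and $\operatorname{dist}(P,Z)\ge1$.
- **(C2)** $P\cup Z$ is $\Lambda$-dense in $\mathbb R^d$, where $\Lambda\ge1$, and $0<\kappa\le\kappa_0$.

Both are assumed for the whole section. The positive constants $c$ and $C$ depend only on $d,s,\Lambda$ and $\kappa_0$. In particular, they are uniform as $\kappa\downarrow0$, which is essential because rescaling makes $\kappa$ as small as $h$.

The reproducing kernel Hilbert space of (1.1) is the Sobolev space $H^s(\mathbb R^d)$, with inner product
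$$
\langle f,g\rangle=(2\pi)^{-d}\int\omega(\xi)\hat f(\xi)\overline{\hat g(\xi)}\,d\xi,\qquad \omega(\xi)=(\kappa^2+|\xi|^2)^s,
$$
and norm $\|\cdot\|$. That of the conditioned field is $H_Z=\{f\in H^s:f=0\text{ on }Z\}$. Write $\|\cdot\|_*$ for the norm with $\kappa=1$.

Fix a smooth function $b$ with $0\le b\le1$, $b(0)=1$ and compact support in $\{|x|<1/2\}$. Put $b_z=b(\cdot-z)$. Then
$$
\|f\|\le C\|f\|_*,\qquad \sup f^2+\sum_{z\in P}f(z)^2\le C\|f\|_*^2,\qquad \Big\|\sum_{z\in P}c_zb_z\Big\|_*^2\le C\sum_{z\in P}c_z^2. \tag{2.1}
$$
The second bound is the Sobolev embedding on disjoint balls. The third follows by passing to a Sobolev norm of larger integer order and using the disjointness of the supports.

Let $\chi$ minimize $\|f\|$ over $f\in H_Z$ with $f(0)=1$ and $f=0$ on $P\setminus\{0\}$. It is orthogonal to every function that vanishes on $P\cup Z$. Set $q_z=\langle\chi,b_z\rangle$. Applying the orthogonality to $f-\sum_zf(z)b_z$ gives
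$$
\langle\chi,f\rangle=\sum_{z\in P}q_zf(z)\quad(f\in H_Z),\qquad q_0=\|\chi\|^2. \tag{2.2}
$$
The numbers $-q_z/q_0$, $z\neq0$, are the predictor coefficients of $X(0)$.

For $N\subset P\setminus\{0\}$, let $\sigma^2(N)$ be the conditional variance of $X(0)$ given the field on $N$. Define
$$
e(N)=\sup\{\langle\chi,f\rangle: f\in H_Z,\ \|f\|\le1,\ f=0\text{ on }N\cup\{0\}\}. \tag{2.3}
$$
Now $1/\sigma^2(N)$ is the least value of $\|f\|^2$ over $f\in H_Z$ with $f(0)=1$ and $f=0$ on $N$. This is the squared distance from $\chi$ to the subspace in (2.3). Hence
$$
1/\sigma^2(N)=q_0-e(N)^2. \tag{2.4}
$$

The bias is therefore governed by $e(N)$. Three lemmas prepare its analysis. The first is the classical formula for the nonlocal part of $\mathcal A_\kappa=(\kappa^2-\Delta)^s$.

**Lemma 2.1.** *If $f,g\in H^s$ have supports at positive distance, then $\langle f,g\rangle=\iint J_\kappa(x-y)f(x)g(y)\,dx\,dy$, where*
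$$
J_\kappa(x)=\frac1{\Gamma(-s)}\int_0^\infty(4\pi t)^{-d/2}e^{-\kappa^2t-|x|^2/(4t)}\,t^{-1-s}\,dt .
$$
*The kernel has constant sign, and $0<|J_{\kappa_0}(x)|\le|J_\kappa(x)|\le C|x|^{-d-2s}$ for $x\ne0$.*

*Proof.* For $\lambda>0$,
$$
\lambda^s=\frac1{\Gamma(-s)}\int_0^\infty\Big\{e^{-\lambda t}-\sum_{j=0}^{\lfloor s\rfloor}\frac{(-\lambda t)^j}{j!}\Big\}t^{-1-s}\,dt .
$$
Insert $\lambda=\kappa^2+|\xi|^2$ in the inner product. The expression in braces has constant sign, so Fubini's theorem applies. The polynomial terms are differential operators and contribute zero. The exponential term gives the heat kernel. The upper bound follows by dropping $e^{-\kappa^2t}$ and substituting $t=|x|^2u$. ∎

The second lemma is a version of the estimates of Narcowich, Ward and Wendland [14] for functions with scattered zeros. Let
$$
[f]_A^2=\sum_{|\mu|=\lfloor s\rfloor}\int_A\int_A\frac{|\partial^\mu f(x)-\partial^\mu f(y)|^2}{|x-y|^{d+2(s-\lfloor s\rfloor)}}\,dx\,dy .
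$$
Since $[f]^2_{\mathbb R^d}$ is equivalent to $\int|\xi|^{2s}|\hat f|^2$, any family of cubes $A$ with bounded overlap satisfies
$$
\sum_A[f]_A^2\le C\|f\|^2. \tag{2.5}
$$
We write $rB$ for the cube concentric with $B$ and $r$ times as wide.

**Lemma 2.2.** *There is $\delta\in(0,1/2)$, depending only on $d$ and $s$, such that the following hold for $f\in H^s$.*

*(i) If the zeros of $f$ are $\delta t$-dense in a cube $B$ of side $t$, then $\sup_B|f|\le Ct^\nu[f]_{2B}$.*

*(ii) If this cube is centred at $0$, then $|f(x)|\le Ct^\nu(1+|x|/t)^s\|f\|$ for all $x$.*

*(iii) If the zeros of $f$ are $3\Lambda$-dense in $\mathbb R^d$, then $\|f\|_*\le C\|f\|$.*

*Proof.* On a unit cube $A$, the $H^s(A)$-distance from $f$ to the polynomials of degree at most $\lfloor s\rfloor$ is at most $C[f]_A$ (Dupont and Scott [6], Theorem 6.1). By the Sobolev embedding and scaling, some such polynomial $p_0$ satisfies
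$$
\sup_{2B}|f-p_0|\le E:=Ct^\nu[f]_{2B}.
$$
Equivalence of norms on polynomials gives $\sup_{2B}|\nabla p_0|\le C_1t^{-1}\sup_B|p_0|$. Comparing each point of $B$ with a nearby zero of $f$, we obtain $\sup_B|p_0|\le E+C_1\delta\sup_B|p_0|$. If $\delta\le1/(2C_1)$, then $\sup_B|p_0|\le2E$, and (i) follows.

For (ii), let $p_j$ be the corresponding polynomial on $2^{j+1}B$, and let $p_{-1}=0$. Then $|p_j-p_{j-1}|\le C(2^jt)^\nu\|f\|$ on $2^jB$. On $2^kB$ with $k\ge j$, this bound increases by a factor of at most $C2^{(k-j)s}$. Sum over $0\le j\le k$, add the bound for $f-p_k$, and use $\nu<s$. This gives $|f|\le Ct^\nu2^{ks}\|f\|$ on $2^kB$.

For (iii), apply (i) to a tiling by cubes of side $3\Lambda/\delta$. By (2.5), $\int f^2\le C\|f\|^2$, which suffices. ∎

The third lemma is the spatial counterpart of the coefficient bounds in Section 2 of [9].

**Lemma 2.3.** *We have $c\le q_0\le C$. Moreover, for $x\in\mathbb R^d$ and $z\in P$,*
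$$
|\chi(x)|\le C(1+|x|)^{-d-2s},\qquad |q_z|\le C(1+|z|)^{-d-2s}. \tag{2.6}
$$

*Proof.* The zeros of $\chi$ include $(P\cup Z)\setminus\{0\}$, which is $3\Lambda$-dense. Hence $c\le\|\chi\|_*\le C\|\chi\|$, by (2.1) and Lemma 2.2(iii). Also $\|\chi\|\le\|b\|\le C$. This proves the first claim.

Take a smooth $\eta\ge0$ supported in $[-1,1]^d$ whose integer translates sum to one. For $R\ge1$ to be chosen and $k\in\mathbb Z^d$, put
$$
\eta_k=\eta(\cdot/R-k),\qquad a_k=\|\eta_k\chi\|_*,\qquad w_k=(1+|k|)^{-d-2s}.
$$
Then $\sup_ka_k\le C$. Until $R$ is chosen, all constants are independent of it.

We first bound a commutator. Since $2s>1$, we have $|\nabla\omega(\xi)|\le C(1+|\xi|)^{2s-1}$, and therefore
$$
|\omega(\xi)-\omega(\zeta)|\le C|\xi-\zeta|(1+|\xi-\zeta|)^s(1+|\xi|)^s(1+|\zeta|)^s .
$$
Also $\int|\xi|(1+|\xi|)^s|\hat\eta_k(\xi)|\,d\xi\le C/R$. For $u,g\in H^s$,
$$
\langle\eta_ku,g\rangle-\langle u,\eta_kg\rangle=(2\pi)^{-2d}\iint\{\omega(\xi)-\omega(\zeta)\}\hat\eta_k(\xi-\zeta)\hat u(\zeta)\overline{\hat g(\xi)}\,d\zeta\,d\xi .
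$$
Young's inequality now gives
$$
|\langle\eta_ku,g\rangle-\langle u,\eta_kg\rangle|\le CR^{-1}\|u\|_*\|g\|_*. \tag{2.7}
$$

Let $|k|_\infty\ge2$, and set $g=\eta_k\chi$ and $u=\sum_{|j-k|_\infty\le2}\eta_j\chi$. Then $\eta_ku=g$. The function $\eta_kg$ vanishes on $P\cup Z$, so $\langle\chi,\eta_kg\rangle=0$. Consequently,
$$
\|g\|^2=\{\langle\eta_ku,g\rangle-\langle u,\eta_kg\rangle\}-\sum_{|j-k|_\infty\ge3}\langle\eta_j\chi,\eta_kg\rangle. \tag{2.8}
$$
The two functions in the $j$th term of the sum have supports of volume at most $CR^d$, at distance at least $cR|j-k|$. By Lemma 2.1 and the Cauchy–Schwarz inequality, that term is at most $CR^{-2s}w_{k-j}a_ja_k$ in absolute value. Moreover, $a_k^2\le C\|g\|^2$ by Lemma 2.2(iii).

Thus (2.7) and (2.8) give $a_k\le CR^{-1}(w*a)_k$ for $|k|_\infty\ge2$, where $*$ is convolution on $\mathbb Z^d$. Including the remaining $k$, we have
$$
a\le Cw+CR^{-1}\,w*a. \tag{2.9}
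$$
The sequence $w$ is summable and satisfies $w*w\le Cw$. Since $a$ is bounded, fixing $R$ large enough and iterating (2.9) yields $a\le Cw$.

The bound for $\chi$ now follows from (2.1). Finally, write $q_z=\sum_j\langle\eta_j\chi,b_z\rangle$, and let $k$ be a lattice point nearest to $z/R$. Use (2.1) for the boundedly many $j$ near $k$, and Lemma 2.1 for the others. This gives $|q_z|\le C(w*a)_k\le Cw_k$. ∎

**Remark 2.1.** For power-law kernels on a full lattice, algebraic decay of the function $\chi$ was obtained by Buhmann [2] with Fourier series. For scattered sites and integer $s$, local energy arguments give exponential decay; see Hangelbroek, Narcowich and Ward [8] and [17]. The proof above combines such an argument with a convolution estimate of the kind used by Jaffard [11].

The next two propositions determine the order of $e(N)$.

**Proposition 2.1.** *Let $\rho\ge C$, and suppose that $N$ contains every $z\in P$ with $0<|z|\le\rho$.*

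*(i) We have $e(N)^2\le C\rho^{-d-2s}$.*

*(ii) Suppose also that $N\cup Z$ is $4^k\Lambda$-dense in $\{|x|\le2^{k-1}\rho\}$ for every integer $k\ge1$ with $2^k\le\rho/(2\Lambda)$. Then $e(N)^2\le C\rho^{-d-4s}$.*

*Proof.* Let $f$ be as in (2.3). By (2.2), it suffices to bound $\sum_{|z|>\rho}|q_zf(z)|$. Whenever $t\ge1$ and the zeros of $f$ are $\delta t$-dense in the centred cube of side $t$, Lemmas 2.2(ii) and 2.3 give
$$
\sum_{|z|>t}|q_zf(z)|\le Ct^{\nu-s}\sum_{|z|>t}|z|^{-d-s}\le Ct^{-d/2-s}. \tag{2.10}
$$
The zeros of $f$ are $\Lambda$-dense in $\{|x|\le\rho-\Lambda\}$. For large $\rho$ we may therefore take $t=\rho/\sqrt d$, which proves (i).

For (ii), put $t_k=4^k\Lambda/\delta$. Let $K$ be the largest integer with $\sqrt d\,t_K\le2^{K-2}\rho$. For large $\rho$, we have $K\ge3$, $2^K\le\rho/(2\Lambda)$ and $t_K\asymp\rho^2$.

For $3\le k\le K$, consider the shell $2^{k-3}\rho<|z|\le2^{k-2}\rho$. It meets at most $C(2^k\rho/t_k)^d$ cubes of a grid with side $t_k$. These cubes lie in $\{|x|\le2^{k-1}\rho\}$, so Lemma 2.2(i) applies to each. Each contains at most $Ct_k^d$ sites. By (2.5), (2.6) and the Cauchy–Schwarz inequality, the shell contributes at most
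$$
C(2^k\rho)^{-d-2s}\,t_k^{d+\nu}\,(2^k\rho/t_k)^{d/2}=C(2^k\rho)^{-d/2-2s}t_k^s\le C2^{-kd/2}\rho^{-d/2-2s}.
$$
These bounds sum to $C\rho^{-d/2-2s}$. The sites beyond the last shell satisfy $|z|>t_K$, and (2.10) with $t=t_K$ bounds their contribution by $C\rho^{-d-2s}$. ∎

**Proposition 2.2.** *Assume $|\int\chi|\ge c_0>0$, and allow the constants to depend on $c_0$. Let $R\ge C$ satisfy $\kappa R\le\kappa_0$ and $\operatorname{dist}(0,Z)>2R$.*

*(i) If $N\subset\{|x|\le R\}$, then $e(N)^2\ge cR^{-d-2s}$.*

*(ii) If $\#N\le cR^d$, then $e(N)^2\ge cR^{-d-4s}$, and*
$$
\sum_{z\in P\setminus N,\ R<|z|<2R}|q_z|\ge cR^{-2s}. \tag{2.11}
$$

*Proof.* Fix a nonzero smooth $\phi$ with $0\le\phi\le1$ and compact support in $\{1<|x|<2\}$. Put $f=\phi(\cdot/R)\in H_Z$. By scaling,
$$
\|f\|^2\le CR^{d-2s},\qquad \mathcal A_\kappa f(x)=R^{-2s}(\mathcal A_{\kappa R}\phi)(x/R).
$$
Lemma 2.1 gives $|\mathcal A_{\kappa R}\phi(0)|=\int|J_{\kappa R}|\phi\ge c$. This is the step that fails for integer $s$. Fourier inversion gives $\sup|\nabla\mathcal A_{\kappa R}\phi|\le C$. Also $\int|x||\chi(x)|\,dx\le C$, by (2.6) and $2s>1$. Hence, for large $R$,
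$$
|\langle\chi,f\rangle|=\Big|\int\chi\,\mathcal A_\kappa f\Big|\ge cR^{-2s}\Big|\int\chi\Big|-CR^{-2s-1}\ge cR^{-2s}. \tag{2.12}
$$
Using $f/\|f\|$ in (2.3) proves (i).

By (2.2) and (2.12), the sum of $|q_z|$ over $R<|z|<2R$ is at least $cR^{-2s}$. By (2.6), the sites of $N$ account for at most $C(\#N)R^{-d-2s}$ of it. This proves (2.11) when $\#N/R^d$ is small enough.

Finally, let $g=\sum\operatorname{sign}(q_z)b_z$, with the sum taken over the sites in (2.11). Then $g$ vanishes on $N\cup\{0\}\cup Z$, and $\langle\chi,g\rangle\ge cR^{-2s}$. Since $\|g\|^2\le CR^d$ by (2.1), the bound for $e(N)$ follows. ∎

## 3. Main results

From now on (1.2) is assumed, and $n$ is sufficiently large. All constants, including the threshold for $n$, depend only on $d,\nu,\kappa$ and $\gamma$. Dividing lengths by $t$ replaces $\kappa$ by $\kappa t$ and multiplies the field by a constant, so it leaves the ratios in (1.3) unchanged.

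In the *maximin ordering*, $x_i$ is chosen among the remaining sites to maximize
$$
\ell_i=\min\{\sqrt d,\ \operatorname{dist}(x_i,Z_0\cup\{x_1,\dots,x_{i-1}\})\}.
$$
Ties are broken arbitrarily. Then $\ell_1\ge\dots\ge\ell_n\ge h/\gamma$. The sites $x_1,\dots,x_i$ are at least $\ell_i$ from each other and from $Z_0$. Furthermore,
$$
\{x_j:\ell_j>t\}\cup\mathcal D^c\ \text{ is $(1+\gamma^2)t$-dense in }\mathbb R^d\qquad(t\ge h/\gamma). \tag{3.1}
$$
Indeed, the maximin rule puts every site within $t$ of this set, and every point of $\mathcal D$ is within $\gamma h\le\gamma^2t$ of a site.

For $\rho\ge1$, we propose the *graded* conditioning sets
$$
G_i(\rho)=\big\{x_j:\ j<i,\ |x_j-x_i|\le\min(\rho\sqrt{\ell_i\ell_j},\ \rho^2\ell_i)\big\}. \tag{3.2}
$$
They contain all predecessors within $\rho\ell_i$, and progressively coarser sites further away.

**Lemma 3.1.** *There is $C_d\ge1$, depending only on $d$, such that $\#G_i(\rho)\le C_d\rho^d$. The matrix $T'D^{-1}T$ built from these sets has at most $3C_d(2\rho)^dn$ nonzero entries.*

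*Proof.* Let $k\ge0$ and $2^k\le\rho$. The members of $G_i(\rho)$ with $4^k\ell_i\le\ell_j<4^{k+1}\ell_i$ are $4^k\ell_i$ apart and lie within $2^{k+1}\rho\ell_i$ of $x_i$. There are at most $C(\rho/2^k)^d$ of them. The members not counted in this way are $\rho^2\ell_i$ apart and lie within $\rho^2\ell_i$ of $x_i$, so their number is bounded. Summing proves the first claim.

An entry $(j,k)$ with $k<j$ can be nonzero only if $x_j,x_k\in G_i(\rho)\cup\{x_i\}$ for some $i\ge j$. Since $\ell_i\le\ell_j\le\ell_k$, the triangle inequality then gives $x_k\in G_j(2\rho)$. This proves the second claim. ∎

Given $m$, define $\rho$ by $3C_d(2\rho)^d=m$. Let $Q_m^{\rm gr}$ be the Vecchia approximation with $N_i=G_i(\rho)$. Its conditioning sets have size at most $m$, and it has at most $nm$ nonzero entries. Let $Q_m^{\rm nn}$ be the approximation based on the $\min(m,i-1)$ nearest predecessors of each $x_i$.

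In the free model, (C2) fails outside $\mathcal D$. For the proofs only, we therefore introduce auxiliary sites
$$
V(t)=\{z\in t\mathbb Z^d:\operatorname{dist}(z,\mathcal D)\ge t\}.
$$
In the pinned model, we put $V(t)=\emptyset$. In both models, $V(t)\cup Z_0$ is $(1+2\sqrt d)t$-dense in $\mathcal D^c$.

**Proposition 3.1.** *Let $r_{n,m}=0$ in the pinned model and $r_{n,m}=m^{2/d}n^{1-1/d}\log^2n$ in the free model. There is a constant $m_0$ such that, for $m\ge m_0$,*
$$
\mathrm{KL}(Q_m^{\rm nn})\le C(nm^{-\alpha}+r_{n,m}),\qquad \mathrm{KL}(Q_m^{\rm gr})\le C(nm^{-\beta}+r_{n,m}).
$$

*Proof.* In the pinned model, call every index *regular*. In the free model, call $i$ regular if $\operatorname{dist}(x_i,\mathcal D^c)>\rho^2\ell_i$.

Fix a regular $i$, move $x_i$ to the origin, and divide lengths by $\ell_i$. By (3.1), the images of $P=\{x_1,\dots,x_i\}\cup V(\ell_i)$ and $Z=Z_0$ satisfy (C1) and (C2), with $\Lambda=2+\gamma^2+2\sqrt d$ and $\kappa_0=\kappa\sqrt d$. No auxiliary site lies within $\rho\ell_i$ of $x_i$, and by Lemma 3.1 at most $m$ predecessors do. Hence Proposition 2.1(i) applies to both choices of $N_i$.

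We next check the additional hypothesis of Proposition 2.1(ii) for $G_i(\rho)$. Let $k\ge1$, $2^k\le\rho/(2\Lambda)$ and $|y-x_i|\le2^{k-1}\rho\ell_i$. By (3.1), there is a point $y'$ within $4^k\Lambda\ell_i$ of $y$ that either lies in $\mathcal D^c$ or is a site $x_j$ with $\ell_j>4^k\ell_i$. It satisfies
$$
|y'-x_i|\le2^k\rho\ell_i\le\rho^2\ell_i .
$$
If $y'$ is such a site, it belongs to $G_i(\rho)$. If $y'\in\mathcal D^c$, regularity implies that the model is pinned, so $y'\in Z_0$. The hypothesis thus holds.

Conditioning on the auxiliary sites can only reduce the variance. By (2.4) and Lemma 2.3, for large $\rho$,
$$
\log\frac{\sigma_i^2(N_i)}{\sigma_i^2}\le-\log\Big(1-\frac{e(N_i)^2}{q_0}\Big)\le Ce(N_i)^2 .
$$
Since $\rho^d\asymp m$, the regular indices contribute at most $Cnm^{-\alpha}$ and $Cnm^{-\beta}$, respectively.

It remains to treat the other indices in the free model. Those with $t\le\ell_i<2t$ have sites that are $t$ apart and within $2\rho^2t$ of the boundary. They number at most $C\rho^2t^{1-d}$. Summing over dyadic $t$ gives at most $C\rho^2n^{1-1/d}\log n$ indices. For each, $\sigma_i^2(N_i)\le C$, whereas
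$$
1/\sigma_i^2\le\|b(\gamma(\cdot-x_i)/h)\|^2\le Ch^{-2\nu}.
$$
Each therefore contributes at most $C\log n$ to (1.3). ∎

Proposition 2.2 requires that $\int\chi$ stay away from zero. We do not have this at every site of an irregular design, but a positive fraction of the sites is enough.

For the lower bounds, divide lengths by $h/\gamma$. Then $\mathcal D$ is a cube of side $L=\gamma n^{1/d}$, the sites are at least $1$ apart, and the parameter in (1.1) is $\kappa/L$. In these units, put $P_i=\{x_1,\dots,x_i\}\cup V(1)$. Let $\chi_i$ and $\psi_i$ be the function $\chi$ of Section 2, with $x_i$ in place of the origin, for the pairs $(P_i,Z_0)$ and $(P_n,Z_0)$, respectively.

The pair $(P_n,Z_0)$ satisfies (C1) and (C2) by (1.2). If $i>\varepsilon n$, packing gives $\ell_i\le C\varepsilon^{-1/d}$. By (3.1), the pair $(P_i,Z_0)$ then satisfies both conditions, with $\Lambda$ depending on $\varepsilon$.

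**Lemma 3.2.** *There are constants $\varepsilon,c>0$ such that:*

*(i) at least $cn$ indices $i>\varepsilon n$ satisfy $\operatorname{dist}(x_i,\mathcal D^c)\ge cL$ and $|\int\chi_i|\ge c$;*

*(ii) at least $cn$ indices $i$ satisfy $\operatorname{dist}(x_i,\mathcal D^c)\ge cL$ and $|\int\psi_i|\ge c$.*

*Proof.* Define
$$
\mathcal H_i=\{f\in H_{Z_0}:f=0\text{ on }P_i\},\qquad v_i=\sup\Big\{\Big(\int_{\mathcal D}f\Big)^2:f\in\mathcal H_i,\ \|f\|\le1\Big\}.
$$
The space $\mathcal H_{i-1}$ is the orthogonal sum of $\mathcal H_i$ and the span of $\chi_i$. Therefore
$$
v_k-v_n=\sum_{i>k}\Big(\int_{\mathcal D}\chi_i\Big)^2\Big/\|\chi_i\|^2. \tag{3.3}
$$
Lemma 2.2(iii) gives $v_n\le C_1n$.

Fix $t\ge1$, and put $\varepsilon=t^{-d}/4$ and $k=\lfloor\varepsilon n\rfloor$. For large $n$, $\mathcal D$ contains at least $n/(2t^d)$ disjoint open grid cubes of side $t$. Among them, $M\ge n/(4t^d)$ contain none of $x_1,\dots,x_k$. Let $f$ be the sum of $b((\cdot-y)/t)$ over the centres $y$ of these $M$ cubes.

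Then $f\in\mathcal H_k$ and $\int_{\mathcal D}f\ge cMt^d$. By (2.1) and scaling, $\|f\|^2\le CMt^{d-2s}$. Hence $v_k\ge c_1nt^{2s}$, where $c_1$ and $C_1$ do not depend on $t$.

Choose $t$ so that $c_1t^{2s}\ge C_1+1$. The sum in (3.3) is then at least $n$. By Lemma 2.3, its terms are bounded and $\|\chi_i\|\ge c$. Thus $|\int_{\mathcal D}\chi_i|\ge c$ for at least $cn$ indices $i>k$.

For small enough $c'$, at most half of these sites are within $c'L$ of the boundary. For the others, $\int_{\mathcal D^c}|\chi_i|\le CL^{-2s}$ by (2.6). This proves (i).

For (ii), let $F=b((\cdot-y)/L)$, where $y$ is the centre of $\mathcal D$, and let $G=\sum_iF(x_i)\psi_i$. Then $F-G\in\mathcal H_n$, and $G$ is orthogonal to $\mathcal H_n$. Hence
$$
\Big|\int_{\mathcal D}(F-G)\Big|\le v_n^{1/2}\|F\|\le CnL^{-s}.
$$
Since $\int_{\mathcal D}F\ge cn$, we obtain $\sum_i|\int_{\mathcal D}\psi_i|\ge cn$. The terms are bounded by Lemma 2.3, and the argument ends as in (i). ∎

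**Proposition 3.2.** *In either model, let $1\le m\le n^{1/2}$. Then $\mathrm{KL}(Q_m^{\rm nn})\ge cnm^{-\alpha}$. Moreover, every Vecchia approximation $Q$ with the maximin ordering and $\max_i\#N_i\le m$ satisfies $\mathrm{KL}(Q)\ge cnm^{-\beta}$.*

*Proof.* Take an index $i$ from Lemma 3.2(i), and apply Section 2 to $(P_i,Z_0)$. Put $E_i=\{x_1,\dots,x_{i-1}\}$. By (2.4),
$$
\log\frac{\sigma_i^2(N_i)}{\sigma_i^2}=\log\frac{q_0-e(E_i)^2}{q_0-e(N_i)^2}\ge\frac{e(N_i)^2-e(E_i)^2}{q_0}. \tag{3.4}
$$
All auxiliary sites are at distance at least $cL$ from $x_i$. Proposition 2.1(i) and the identity $\beta=2\alpha-1$ give
$$
e(E_i)^2\le CL^{-d-2s}\le Cn^{-\alpha}\le Cn^{-1/2}m^{-\beta}. \tag{3.5}
$$

Let $R=C_2m^{1/d}$ with $C_2$ large. Since $R=o(L)$, Proposition 2.2 applies. Its second part gives $e(N_i)^2\ge cm^{-\beta}$ whenever $\#N_i\le m$. By (C2), the ball of radius $R$ about $x_i$ contains at least $m$ predecessors. Its first part therefore gives $e(N_i)^2\ge cm^{-\alpha}$ for the nearest predecessors.

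Insert these bounds and (3.5) in (3.4), and sum over the $cn$ indices. All other terms of (1.3) are nonnegative. ∎

Combining the two propositions gives (1.4) and (1.5).

**Theorem 3.1.** *Let $\bar m_n=n^{1/2}$ in the pinned model and $\bar m_n=n^{1/(3+d+4s)}$ in the free model. Uniformly over $m_0\le m\le\bar m_n$ and over designs satisfying (1.2),*
$$
\mathrm{KL}(Q_m^{\rm nn})\asymp nm^{-2-2\nu/d},\qquad \mathrm{KL}(Q_m^{\rm gr})\asymp\min_Q\mathrm{KL}(Q)\asymp nm^{-3-4\nu/d}.
$$
*The minimum is over all Vecchia approximations with the maximin ordering and conditioning sets of size at most $m$.*

*Proof.* In the free model,
$$
r_{n,m}/(nm^{-\beta})=(m^{2+d+4s}/n)^{1/d}\log^2n\to0
$$
uniformly for $m\le\bar m_n$. The result follows from Propositions 3.1 and 3.2. ∎

**Remark 3.1.** The pattern of [16] keeps a pair of sites when their distance is at most $\rho\min(\ell_i,\ell_j)$. Rule (3.2) replaces the minimum by the geometric mean. This changes the size bound for the conditioning sets only by a constant factor. Theorem 3.1 thus supports the advice of Stein, Chi and Welty [19], and specifies which distant sites to use. Cutoffs depending on both scales are also used in wavelet matrix compression; see Dahmen, Harbrecht and Schneider [3].

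## 4. Some extensions

The lower bounds of Section 3 concern one ordering. In Section 4.1, we drop both the ordering and the Cholesky structure. Section 4.2 expresses the results in terms of total variation.

### 4.1. Arbitrary sparse precision matrices

Approximating a given field by a Gaussian Markov random field was studied numerically by Rue and Tjelmeland [15]. The next theorem gives the best possible accuracy over all graphs with a given number of edges. Its proof uses the boundedness of $\Omega_n^{-1}$ and the convex duality behind the covariance selection of Dempster [5]. We write $\|\cdot\|_2$ and $\|\cdot\|_F$ for the spectral and Frobenius norms.

**Theorem 4.1.** *In either model, let $1\le m\le n^{1/2}$. Every positive definite $Q$ with at most $nm$ nonzero entries satisfies*
$$
\mathrm{KL}(Q)\ge cnm^{-3-4\nu/d}.
$$
*For $m_0\le m\le\bar m_n$, this order is attained by $Q_m^{\rm gr}$.*

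*Proof.* The last statement follows from Lemma 3.1 and Theorem 3.1. For the lower bound, use the units of Lemma 3.2, rescale $Q$ accordingly, and put $\Theta=\Omega_n^{-1}$. For $a\in\mathbb R^n$, (2.1) gives
$$
a'\Theta a=\min\{\|f\|^2:f\in H_{Z_0},\ f(x_i)=a_i\text{ for all }i\}\le C|a|^2 .
$$
Thus $\|\Theta\|_2\le C$.

Define $\tilde\psi_i$ in the same way as $\psi_i$, but without the auxiliary sites. Then $\Theta_{ij}=\langle\tilde\psi_i,\tilde\psi_j\rangle=\langle\tilde\psi_i,b_{x_j}\rangle$. Moreover, $\|\psi_i-\tilde\psi_i\|$ equals the quantity (2.3) for the pair $(P_n,Z_0)$ and $N=\{x_j:j\ne i\}$. For the indices in Lemma 3.2(ii), the argument for (3.5) therefore gives
$$
\|\psi_i-\tilde\psi_i\|^2\le Cn^{-1/2}m^{-\beta}. \tag{4.1}
$$

At least half of these indices have at most $Cm$ nonzero entries in their row of $Q$. Fix such an $i$. Let $R=C_3m^{1/d}$ with $C_3$ large, and put
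$$
A_i=\{j:\ R<|x_j-x_i|<2R,\ Q_{ij}=0\}.
$$
By (2.11), $\sum_{j\in A_i}|\langle\psi_i,b_{x_j}\rangle|\ge cR^{-2s}$. By (2.1) and (4.1), replacing $\psi_i$ with $\tilde\psi_i$ changes this sum by at most
$$
CR^{d/2}\|\psi_i-\tilde\psi_i\|\le Cn^{-1/4}R^{-2s}.
$$
Hence $\sum_{j\in A_i}|\Theta_{ij}|\ge cR^{-2s}$ for at least $cn$ indices $i$.

Define a symmetric matrix $S$ by $S_{ij}=\operatorname{sign}(\Theta_{ij})$ if $Q_{ij}=0$ and $R<|x_i-x_j|<2R$, and $S_{ij}=0$ otherwise. Then
$$
\operatorname{tr}(SQ)=0,\qquad \operatorname{tr}(S\Theta)\ge cnR^{-2s},\qquad \|S\|_2\le CR^d,\qquad \|S\|_F^2\le CnR^d. \tag{4.2}
$$
Put $M=\Omega_n^{1/2}Q\Omega_n^{1/2}$ and $B=\tau\Theta^{1/2}S\Theta^{1/2}$, where $\tau=c'R^{-d-2s}$. Then $\operatorname{tr}(BM)=0$, and $\|B\|_2\le1/2$ for small $c'$.

The eigenvalues of $(I+B)M$ are positive, so
$$
\operatorname{tr}\{(I+B)M\}-n-\log\det\{(I+B)M\}\ge0 .
$$
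Rearrange this, and use (4.2) and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. We obtain
$$
2\,\mathrm{KL}(Q)\ge\log\det(I+B)\ge\operatorname{tr}B-\|B\|_F^2\ge c\tau nR^{-2s}-C\tau^2nR^d .
$$
For small enough $c'$, the right side is at least $cnR^{-d-4s}\asymp nm^{-\beta}$. ∎

**Corollary 4.1.** *In either model, let $m\ge1$ and $(m+1)^2\le n^{1/2}$. For every ordering and all conditioning sets of size at most $m$, the Vecchia approximation satisfies $\mathrm{KL}(Q)\ge cnm^{-2\beta}$.*

*Proof.* The matrix $T'D^{-1}T$ has at most $n(m+1)^2$ nonzero entries. Apply Theorem 4.1. ∎

### 4.2. The sparsity needed for approximation in total variation

Let $\mathrm{TV}(Q)\in[0,1]$ be the total variation distance between $N(0,\Omega_n)$ and $N(0,Q^{-1})$. In this section, $m=m_n\ge1$.

**Corollary 4.2.** *(i) In the pinned model, there exist $Q_n$ with at most $nm$ nonzero entries and $\mathrm{TV}(Q_n)\to0$ if and only if $m/n^{1/\beta}\to\infty$. In that case, one may take $Q_n=Q_m^{\rm gr}$.*

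*(ii) In the pinned model, $\mathrm{TV}(Q_m^{\rm nn})\to0$ if and only if $m/n^{1/\alpha}\to\infty$.*

*(iii) In either model, suppose $m=o(n^{1/(2\beta)})$. Then $\mathrm{TV}(Q_n)\to1$ for every sequence of Vecchia approximations with conditioning sets of size at most $m$, whatever the ordering.*

*Proof.* Let $\lambda_j$ be the eigenvalues of $Q\Omega_n$. Then $2\,\mathrm{KL}(Q)=\sum_jg_1(\lambda_j)$, and the Hellinger affinity of the two laws is $\exp\{-\frac12\sum_jg_2(\lambda_j)\}$, where
$$
g_1(\lambda)=\lambda-1-\log\lambda,\qquad g_2(\lambda)=\log\frac{1+\lambda}{2\sqrt\lambda}.
$$
These nonnegative functions are comparable on compact subsets of $(0,\infty)$, and both tend to infinity at $0$ and at $\infty$. Hence $\mathrm{TV}\to0$ is equivalent to $\mathrm{KL}\to0$, and $\mathrm{TV}\to1$ is equivalent to $\mathrm{KL}\to\infty$.

Sufficiency in (i) and (ii) now follows from Proposition 3.1. For necessity, pass to a subsequence on which the stated ratio is bounded. Since $\beta>\alpha>2$, eventually $m\le n^{1/2}$ on this subsequence, and Theorem 4.1 or Proposition 3.2 applies. Part (iii) follows from Corollary 4.1, since $2\beta>4$. ∎

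For the pinned exponential model in the plane, the thresholds in (i) and (ii) are $n^{1/4}$ and $n^{2/5}$. Part (iii) shows that the polylogarithmic guarantee of [16] cannot be extended to any fractional order.

**Remark 4.1.** Two points are not settled here. In the free model, we have not determined the exact boundary contribution, so the upper and lower bounds are shown to match only for $m\le\bar m_n$. For arbitrary orderings, the rate is sharp in the number of nonzero entries of $Q$. In terms of the size of the conditioning sets, we have only placed the best exponent between $\beta$ and $2\beta$.

Finally, the lower bounds concern the precision matrix of the noiseless observations themselves. They do not restrict methods with additional latent variables, such as the rational approximation of Bolin and Kirchner [1].
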